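\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{thmIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Ex}[Lem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ph}{\mathcal{P}}

\begin{document}
\title[Wannier functions for strong phases]{Compactly supported Wannier functions for strong topological phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

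\begin{abstract}
We determine, in all ten symmetry classes and all dimensions, which gapped phases of translation invariant free fermions contain a state spanned by compactly supported Wannier-type functions. This happens exactly when the bundle of filled bands is stably trivial after chiral and particle-hole symmetries are forgotten. Contrary to the answer stated in the literature, many strong phases qualify. In dimension three they include all phases of classes AIII, CII and CI and the phases of class DIII with even winding number and no two dimensional weak index. The construction also respects the point group symmetries of the cubic lattice.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background and motivation}

A gapped, translation invariant system of free fermions on $\Z^d$ is described by an invertible self-adjoint matrix $H(k)$ depending on a point $k$ of the Brillouin torus $\T^d$. The negative eigenspaces of $H$ form the filled bundle. Up to deformation and addition of trivial bands, such systems are classified by $K$-theory \cite{SRFL,Kitaev,FM}. There are ten basic symmetry classes. In each of them a phase has a strong invariant, together with weak invariants which come from lower dimensions.

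A set of \emph{compactly supported Wannier-type functions} is a finite set of finitely supported wave functions whose Fourier transforms span the filled bundle at every $k$. They need not be orthogonal or independent. The question of which phases admit such functions arises in band theory \cite{Budich} and in the study of tensor networks, where it asks which phases contain a free-fermion tensor network state with a gapped parent Hamiltonian \cite{DR,WTSC}. Dubail and Read showed that the filled bundle must be stably trivial as a complex vector bundle \cite{DR}; see \cite{CMST} for a related theorem on flat bands. Accordingly, the tensor network states with non-zero Chern number in \cite{DR,WTSC} are critical, as are the topological flat bands recently constructed in \cite{LWLWS}.

Read studied the question in all ten classes by means of the algebraic $K$-theory of Laurent polynomial rings \cite{Read}. The answer stated in the abstract and introduction of \cite{Read} is that only invariants coming from dimensions zero and one can occur, so that every strong phase with $d>1$ is excluded.

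We show that this is not the answer when Wannier-type functions have the meaning above, which is the one given in \cite[\S I.A]{Read}, and phases have their usual meaning. It is correct in classes A, AI and AII, and in all classes when $d\leq 2$. It fails in each of the other seven classes, and in four of them already for $d=3$.

\subsection*{Main results}

Call a phase \emph{realizable} if it contains a Hamiltonian with compactly supported Wannier-type functions. In Section \ref{sec:prelim} we recall that a Hamiltonian has such functions exactly when its spectral projection is \emph{rational}, that is, a matrix of trigonometric polynomials divided by a nowhere vanishing trigonometric polynomial.

Rational unitary matrices are the subject of Section \ref{sec:unitaries}. We allow any finite projective group of unitary and antiunitary symmetries which acts on $\T^d$ by signed permutations of the coordinates. We call such a symmetry type \emph{cubic}. The ten classes are examples.

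\begin{thmIntro}[Theorem \ref{thm:K1}]\label{intro:K1}
For a cubic symmetry type $\G$, every element of the twisted equivariant $K$-group $K^{-1}_{\G}(\T^d)$ is represented by a rational unitary.
\end{thmIntro}

By \cite{DR}, the corresponding statement for projections and $K^0$ is false. It is known in real algebraic geometry that maps of even degree to an odd dimensional sphere can be made rational \cite{BK}. For example, if $q$ is a nowhere vanishing quaternionic polynomial, then $q^2/|q|^2$ is rational. This trick loses a factor of two, and with it the invariants of order two. We avoid the loss by constructing two nowhere vanishing polynomial maps $\T^d\to\R^{d+1}$ which have the same length at every point and have degrees $0$ and $\pm1$.

In Section \ref{sec:phases} we apply Theorem \ref{intro:K1} to Hamiltonians. The filled bundle is always regarded as equivariant for the symmetries which preserve the sign of the energy.

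\begin{thmIntro}[Theorems \ref{thm:filled} and \ref{thm:onsite}]
For a cubic symmetry type, whether a phase is realizable depends only on the stable isomorphism class of its filled bundle. If the symmetries are on-site, as in the ten classes, then a phase is realizable if and only if its filled bundle is stably trivial.
\end{thmIntro}

To make this explicit, number the classes AI, BDI, D, DIII, AII, CII, C, CI by $s=0,\dots,7$. The strong invariant in dimension $d$ lies in $KO_n=\pi_n(KO)$, where $n=s-d \bmod 8$. This group is zero unless $n\in\{0,1,2,4\}$.

\begin{thmIntro}[Theorem \ref{thm:table}]\label{intro:table}
In each of the ten classes, a phase is realizable if and only if each of its strong and weak invariants is realizable in its own dimension. For $d \geq 1$, no non-zero strong invariant is realizable in class $\mathrm{A}$, and all are realizable in class $\mathrm{AIII}$. In the remaining classes the realizable strong invariants form the following subgroups of $KO_n$.
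\[
\begin{array}{c|cccc}
n & 0 & 1 & 2 & 4\\
KO_n & \Z & \Z_2 & \Z_2 & \Z\\ \hline
\mathrm{AI},\ \mathrm{AII} & 0&0&0&0\\
\mathrm{BDI},\ \mathrm{CII} & \Z&\Z_2&\Z_2&\Z\\
\mathrm{D},\ \mathrm{C} & 0&\Z_2&\Z_2&0\\
\mathrm{DIII},\ \mathrm{CI} & 2\Z&0&\Z_2&\Z
\end{array}
\]
\end{thmIntro}

Example \ref{ex:3d} is a four band model in class AIII with $d=3$ and winding number $\pm 1$ whose Wannier-type functions are supported on $27$ sites. It can be checked without any $K$-theory. In the presence of point group symmetries we do not determine which stably non-trivial filled bundles occur.

\section{Preliminary material}\label{sec:prelim}

Let $\T^d=\R^d/2\pi\Z^d$. A \emph{polynomial} on $\T^d$ is a Laurent polynomial in the functions $z_j=e^{ik_j}$. A function is \emph{rational} if it is a quotient of polynomials whose denominator has no zero on $\T^d$. Both terms are applied entrywise to vectors and matrices.

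\subsection{Symmetry types and phases}

We follow Freed and Moore \cite{FM}.

\begin{Def}
A \emph{symmetry type} is a compact Lie group $\G$ with identity component $\U(1)$, together with continuous homomorphisms $\phi,c:\G\to\{\pm1\}$ and $\G\to \mathsf{GL}_d(\Z)$, such that $g\lambda g^{-1}=\lambda^{\phi(g)}$ for all $g \in \G$ and $\lambda\in\U(1)$. It is \emph{cubic} if $\G$ acts on $\T^d$ by signed permutation matrices, and \emph{on-site} if $gk=\phi(g)k$ for all $g$ and $k$.
\end{Def}

On-site types are cubic. Subgroups of finite index in $\G$, such as $\G_0=\ker c$, are again symmetry types.

A \emph{$\G$-bundle} on a compact $\G/\U(1)$-space $X$ is a hermitian vector bundle with a lift of the action of $\G$ in which $\U(1)$ acts by scalars and $g$ acts unitarily or antiunitarily according to the sign $\phi(g)$. A \emph{$\G$-module} $V$ is a $\G$-bundle on a point. We also write $V$ for the constant bundle $X\times V$. Two $\G$-bundles are \emph{stably isomorphic} if they become isomorphic after a constant bundle is added to each. A $\G$-bundle is \emph{stably trivial} if it is stably isomorphic to zero.

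\begin{Def}
A \emph{Hamiltonian} on a $\G$-module $V$ is a continuous map $H$ from $\T^d$ to the invertible self-adjoint operators on $V$ such that
\[
gH(k)g^{-1}=c(g)H(gk),\qquad g\in\G.
\]
It is \emph{flat} if $H^2=1$. Its \emph{filled bundle} $E_H$ is the $\G_0$-bundle of its negative spectral subspaces.
\end{Def}

Every Hamiltonian is homotopic to the flat Hamiltonian $H|H|^{-1}$, which has the same filled bundle. We therefore work with flat Hamiltonians. Two of them lie in the same \emph{phase} if they become homotopic after adding a constant flat Hamiltonian to each and identifying the resulting modules.

Let $V^c$ be the module $V$ with the action of $g$ multiplied by $c(g)$. The exchange of summands $\Sigma$ is a constant flat Hamiltonian on $V\oplus V^c$. The path $\cos t\,(H\oplus -H)+\sin t\,\Sigma$ shows that phases form a group $\Ph_{\G}$ under direct sum.

\begin{Ex}\label{ex:ten}
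The ten classes are the on-site types for which $(\phi,c)$ is injective on $\G/\U(1)$. Class A has $\G=\U(1)$. Class AIII has in addition a unitary $S$ with $c(S)=-1$ and $S^2=1$. The other classes have an antiunitary $T$ with $c(T)=1$, an antiunitary $C$ with $c(C)=-1$, or both. When both are present they can be taken to commute. Their squares are as follows.
\[
\begin{array}{c|cccccccc}
 &\mathrm{AI}&\mathrm{BDI}&\mathrm{D}&\mathrm{DIII}&\mathrm{AII}&\mathrm{CII}&\mathrm{C}&\mathrm{CI}\\ \hline
T^2&1&1& &-1&-1&-1& &1\\
C^2& &1&1&1& &-1&-1&-1
\end{array}
\]
\end{Ex}

\subsection{Rational Hamiltonians}

Under the Fourier transform, compactly supported wave functions are polynomial maps $\T^d\to V$ and Hamiltonians of finite range are polynomial Hamiltonians.

\begin{Lem}\label{lem:rational}
The following conditions on a flat Hamiltonian $H$ are equivalent.
\begin{enumerate}[label=(\roman*)]
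\item Finitely many polynomial sections of $E_H$ span every fibre of $E_H$.
\item $H$ is rational.
\item There is a positive $\G$-invariant polynomial $f$ such that $fH$ is a polynomial Hamiltonian.
\end{enumerate}
\end{Lem}

\begin{proof}
Assume (i). Let $Z$ be the matrix whose columns are the given sections and put $B=ZZ^*$. Let $r$ be the rank of $E_H$. The characteristic polynomial of $B$ is $t^{\dim V-r}\chi(t)$, where the coefficients of $\chi$ are polynomials on $\T^d$ and $\chi(0)$ has no zero. The orthogonal projection onto $\ker B=E_H^{\perp}$ is $\chi(B)/\chi(0)$. Hence $H=2\chi(B)/\chi(0)-1$ is rational.

Assume (ii) and let $h$ be a common denominator of the entries of $H$. Then (iii) holds with $f(k)=\prod_{g\in\G/\U(1)}|h(gk)|^2$. Finally, if (iii) holds, then the columns of $f-fH$ satisfy (i).
\end{proof}

In this situation $E_H=\ker(f+fH)$ is an analytic polynomial bundle in the sense of \cite{DR}, and $fH$ is a gapped parent Hamiltonian of finite range. This is the form in which gapped free-fermion tensor network states are studied in \cite{DR,Read}.

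\begin{Def}
A flat Hamiltonian $H$ is \emph{realizable} if there is a constant flat Hamiltonian $H_0$ such that $H\oplus H_0$ is homotopic to a rational flat Hamiltonian.
\end{Def}

Since constant Hamiltonians are rational, $H$ is realizable if and only if its phase contains a rational flat Hamiltonian. The next lemma shows that $H\oplus H_0$ is then itself approximated by rational ones. By a \emph{unitary} on a $\G$-space $X$ we mean a continuous map $u:X\to\U(V)$ with $gu(x)g^{-1}=u(gx)$. Homotopies of unitaries are understood to be equivariant.

\begin{Lem}\label{lem:approx}
A flat Hamiltonian which is homotopic to a rational flat Hamiltonian is a uniform limit of rational flat Hamiltonians.
\end{Lem}

\begin{proof}
If flat Hamiltonians $H'$ and $H''$ are close, then the unitary part of $1+H''H'$ is an equivariant unitary which is close to $1$ and conjugates $H'$ to $H''$. After subdividing the homotopy, the given Hamiltonian is therefore obtained from a rational one by successive conjugation with unitaries $(1+y)(1-y)^{-1}$, where $y$ is continuous, equivariant and skew-adjoint. By the Weierstrass theorem and averaging, each $y$ is a uniform limit of equivariant skew-adjoint polynomials. For polynomial $y$, the unitary $(1+y)(1-y)^{-1}$ is rational.
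\end{proof}

\subsection{$K$-theory and Clifford modules}

Let $X$ be a compact $\G/\U(1)$-space. A $\G$-bundle on $X$ is the same as an orthogonal real $\G$-vector bundle whose fibres are sums of copies of the standard two dimensional representation of $\U(1)$. The complex structure is the action of $i\in\U(1)$. Decomposition into $\U(1)$-isotypic components thus exhibits the $K$-theory $K^{\bullet}_{\G}(X)$ of $\G$-bundles as a natural direct summand of $KO^{\bullet}_{\G}(X)$.

We use the following standard properties \cite{Segal}. Every $\G$-bundle is a summand of a constant bundle, and pairs have long exact sequences. The group $K^{-1}_{\G}(X)$ consists of unitaries on $X$ modulo homotopy and stabilization $u\mapsto u\oplus1$. Addition is direct sum and $-[u]=[u^*]$.

Let $W$ be a real orthogonal representation of $\G/\U(1)$. A \emph{Clifford module} for $W$ is a $\G$-module $M$ with a real linear map $e:W\to\End_{\C}(M)$ such that
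\[
e(w)^*=-e(w),\qquad e(w)^2=-|w|^2,\qquad ge(w)g^{-1}=e(gw).
\]
For $v=(t,w)\in\R\oplus W$ put $\gamma_M(v)=t+e(w)$. Then $\gamma_M(v)^*\gamma_M(v)=|v|^2$. Hence $\gamma_M$ is a unitary on the unit sphere $S(\R\oplus W)$. It equals $1$ at the base point $(1,0)$.

The next result is a form of equivariant Bott periodicity \cite{ABS,Karoubi,Kasparov}.

\begin{Prop}\label{prop:bott}
The reduced group $\widetilde{K}^{-1}_{\G}(S(\R\oplus W))$ is generated by the classes $[\gamma_M]$ of Clifford modules.
\end{Prop}

\begin{proof}
Put $W'=\R\oplus W$. Let $Cl(W')$ be the graded real Clifford algebra with self-adjoint generators $v \in W'$ satisfying $v^2=|v|^2$. Kasparov's theorem \cite[\S5, Theorem 7]{Kasparov} states that Clifford multiplication defines an invertible element of the real equivariant group $KK^{\G}(\R,C_0(W')\otimes Cl(W'))$. Product with this element is therefore an isomorphism
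\[
KK^{\G}(Cl(W'),\R)\xrightarrow{\sim}KO_{\G}(W').
\]
After averaging its operator and passing to the kernel, a cycle on the left becomes a finite dimensional graded equivariant module $M^0\oplus M^1$ for $Cl(W')$. Its image on the right is the difference class of Clifford multiplication $M^0\to M^1$. Use $(1,0) \in W'$ to identify $M^1$ with $M^0$. Clifford multiplication then takes the form $t+e(w)$. Taking the relevant $\U(1)$-isotypic component, we find that $K_{\G}(W')$ is generated by the difference classes $[M,M,\gamma_M]$. The boundary map $\widetilde{K}^{-1}_{\G}(S(W'))\to K_{\G}(W')$ is an isomorphism and sends $[\gamma_M]$ to this class, up to sign.
\end{proof}

\section{Rational unitaries}\label{sec:unitaries}

We construct rational representatives of all classes in $K^{-1}_{\G}(\T^d)$. In this section $\G$ is cubic.

\subsection{Two polynomial vectors of equal length}

Let $I\subseteq\{1,\dots,d\}$ be non-empty and let $\G_I\leq\G$ be the stabilizer of $\R^I\subseteq\R^d$. Write $S^I=S(\R\oplus\R^I)$. Define a continuous $\G_I$-map $\sigma_I:\T^d\to S^I$ as follows. If $k_i=\pi$ for some $i\in I$, then $\sigma_I(k)=(1,0)$. Otherwise,
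\[
\sigma_I(k)=\frac{(|t|^2-1,\,2t)}{|t|^2+1},\qquad t=\Big(\tan\frac{k_i}{2}\Big)_{i\in I}.
\]
Thus $\sigma_I$ projects to $\T^I$ and collapses the complement of the open cell $(-\pi,\pi)^I$.

Consider the non-negative polynomials
\[
m=\sum_{i\in I}(1-\cos k_i),\qquad p=\prod_{i\in I}(1+\cos k_i),\qquad p_i=\prod_{j\in I\setminus\{i\}}(1+\cos k_j).
\]
Define $\G_I$-equivariant polynomial maps $a,b:\T^d\to\R\oplus\R^I$ by
\begin{equation}\label{eq:ab}
\begin{aligned}
a&=\Big(m+p,\ \big((1-p_i)\sin k_i\big)_{i\in I}\Big),\\
b&=\Big(m-p,\ \big((1+p_i)\sin k_i\big)_{i\in I}\Big).
\end{aligned}
\end{equation}
Their average is the symbol of the massless Wilson--Dirac operator.

\begin{Lem}\label{lem:ab}
The maps $a$ and $b$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $|a|=|b|>0$ on $\T^d$.
\item $a/|a|$ is $\G_I$-homotopic to the constant map $(1,0)$.
\item $b/|b|$ is $\G_I$-homotopic to $\sigma_I$.
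\end{enumerate}
\end{Lem}

\begin{proof}
Since $\sin^2k_i=(1-\cos k_i)(1+\cos k_i)$, we have $p_i\sin^2k_i=(1-\cos k_i)p$. It follows that
\[
|a|^2-|b|^2=4mp-4\sum_{i\in I}p_i\sin^2k_i=0.
\]
The function $m$ vanishes only if $k_i=0$ for all $i \in I$, and then $p=2^{|I|}$. The first component of $a$ is therefore positive everywhere. This proves (i). It also proves (ii), by a normalized straight line homotopy.

For (iii) it suffices, in the same way, to show that $b(k)$ is never a negative multiple of $\sigma_I(k)$. If $k_i=\pi$ for some $i\in I$, then $p=0$ and $m\geq2$, so both vectors have positive first component. Otherwise take $k_i\in(-\pi,\pi)$ for all $i \in I$. The components of $b(k)$ and $\sigma_I(k)$ with index $i$ both have the sign of $k_i$. If one vector were a negative multiple of the other, then all these $k_i$ would vanish. But in that case $b(k)=(-2^{|I|},0)$ and $\sigma_I(k)=(-1,0)$.
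\end{proof}

\begin{Prop}\label{prop:UM}
Let $M$ be a Clifford module for the representation $\R^I$ of $\G_I$. Then
\[
U_M=\frac{\gamma_M(a)^*\,\gamma_M(b)}{|a|^2}
\]
is a rational $\G_I$-equivariant unitary on $\T^d$ which is homotopic to $\gamma_M\circ\sigma_I$.
\end{Prop}

\begin{proof}
The numerator and denominator are polynomial. By Lemma \ref{lem:ab}(i), the denominator has no zero and $U_M=\gamma_M(a/|a|)^*\gamma_M(b/|b|)$. This is a product of unitaries. Parts (ii) and (iii) of the lemma give the homotopy.
\end{proof}

\subsection{Generation of $K^{-1}$}

Given a $\G_I$-equivariant unitary $u$ with values in $\U(M)$, let $\Ind u$ be the $\G$-equivariant unitary on the module $\bigoplus_{g\in\G/\G_I}gM$ defined by
\[
(\Ind u)(k)=\bigoplus_{g\in\G/\G_I}g\,u(g^{-1}k)\,g^{-1}.
\]
If $u$ is rational, then so is $\Ind u$.

\begin{Thm}\label{thm:K1}
Let $\G$ be a cubic symmetry type. Every class in $K^{-1}_{\G}(\T^d)$ is represented by a rational unitary. Equivalently, for each unitary $u$ on $\T^d$ there is a module $V'$ such that $u\oplus1_{V'}$ is homotopic to a rational unitary.
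\end{Thm}

\begin{proof}
Rational unitaries are closed under direct sums and adjoints, so their classes form a subgroup $\mathcal{R}\leq K^{-1}_{\G}(\T^d)$. Let $X_j\subseteq\T^d$ be the closed $\G$-stable set of points with at most $j$ coordinates different from $\pi$. We prove by induction on $j$ that every class is congruent modulo $\mathcal R$ to one which vanishes on $X_j$. The case $j=d$ is the theorem.

The set $X_0$ is a fixed point and constant unitaries are rational. This settles the case $j=0$.

Let $j\geq1$ and suppose that a class $x$ vanishes on $X_{j-1}$. Then $x|_{X_j}$ lifts to $K^{-1}_{\G}(X_j,X_{j-1})$. The complement of $X_{j-1}$ in $X_j$ is the disjoint union of the open cells $(-\pi,\pi)^I\times\{\pi\}^{I^c}$ with $|I|=j$. The map $\sigma_I$ sends the cell labelled by $I$ homeomorphically onto $S^I\setminus\{(1,0)\}$. It sends the rest of $X_j$ to $(1,0)$, since there some coordinate in $I$ equals $\pi$. Hence $X_j/X_{j-1}$ is the wedge of the spheres $S^I$, which are permuted by $\G$, and
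\[
K^{-1}_{\G}(X_j,X_{j-1})\simeq\bigoplus_I\widetilde{K}^{-1}_{\G_I}(S^I),
\]
where $I$ runs over representatives of the $\G$-orbits of subsets of size $j$.

By Proposition \ref{prop:bott}, the right hand side is generated by classes $[\gamma_M]$. The image of $[\gamma_M]$ in $K^{-1}_{\G}(X_j)$ is the restriction of $[\Ind(\gamma_M\circ\sigma_I)]$. By Proposition \ref{prop:UM}, the latter class equals $[\Ind U_M]\in\mathcal R$. Thus $x$ agrees on $X_j$ with an element of $\mathcal R$, which completes the induction.
\end{proof}

\section{Realizable phases}\label{sec:phases}

We now pass from unitaries to Hamiltonians and compute the resulting periodic table.

\subsection{Reduction to the filled bundle}

Suppose that $c$ is non-trivial and choose $\omega\in\G\setminus\G_0$. For a $\G_0$-bundle $F$, the induced $\G$-bundle $\Ind F=F\oplus\omega F$ carries the involution $H_F=(-1)\oplus1$, which satisfies the symmetry condition of a Hamiltonian. If $H$ is a flat Hamiltonian on $V$, then $\omega$ exchanges $E_H$ and $E_H^{\perp}$. Therefore
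\begin{equation}\label{eq:ind}
(V,H)\simeq(\Ind E_H,H_{E_H}).
\end{equation}

\begin{Lem}\label{lem:conj}
Let $H_1$ and $H_2$ be flat Hamiltonians with stably isomorphic filled bundles. After adding a constant flat Hamiltonian to each and identifying the underlying modules, there is a unitary $u$ with $H_1=uH_2u^*$.
\end{Lem}

\begin{proof}
Choose $\G_0$-modules $W_1,W_2$ with $E_{H_1}\oplus W_1\simeq E_{H_2}\oplus W_2$. If $c$ is non-trivial, add $H_{W_i}$ to $H_i$. If $c$ is trivial, add $-1_{W_i}$. We may thus assume that $E_{H_1}\simeq E_{H_2}$. By polar decomposition, all bundle isomorphisms can be taken isometric. Let $V_i$ be the module underlying $H_i$.

If $c$ is non-trivial, then \eqref{eq:ind} gives an isometry of $\G$-bundles $u:V_2\to V_1$ with $uH_2=H_1u$. If $c$ is trivial, then
\[
E_{H_1}^{\perp}\oplus V_2\simeq E_{H_1}^{\perp}\oplus E_{H_1}\oplus E_{H_2}^{\perp}\simeq V_1\oplus E_{H_2}^{\perp}.
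\]
After adding $1_{V_2}$ to $H_1$ and $1_{V_1}$ to $H_2$, the positive eigenbundles are also isomorphic, and we again obtain such an isometry $u$. Since $0\in\T^d$ is fixed by $\G$, the map $u(0)$ is an isomorphism of modules. Use it to identify them.
\end{proof}

\begin{Thm}\label{thm:filled}
Let $\G$ be cubic and let $H_1,H_2$ be flat Hamiltonians with stably isomorphic filled bundles. If $H_2$ is realizable, then so is $H_1$. In particular, a flat Hamiltonian with stably trivial filled bundle is realizable.
\end{Thm}

\begin{proof}
Homotopic Hamiltonians have isomorphic filled bundles, so we may assume that $H_2$ is rational. By Lemma \ref{lem:conj}, we may also assume that $H_1=uH_2u^*$. By Theorem \ref{thm:K1}, some $u\oplus1_{V'}$ is homotopic to a rational unitary $r$. After replacing $V'$ by $V'\oplus V'^c$, we can choose a constant flat Hamiltonian $H_0$ on $V'$. Then
\[
H_1\oplus H_0=(u\oplus1)(H_2\oplus H_0)(u\oplus1)^*
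\]
is homotopic to the rational flat Hamiltonian $r(H_2\oplus H_0)r^*$. For the last statement take $H_2$ to be constant.
\end{proof}

\begin{Cor}\label{cor:chiral}
Let $\G$ be cubic. Suppose that some $S\in\G$ acts trivially on $\T^d$, commutes with $\G_0$ and satisfies $\phi(S)=1$, $c(S)=-1$ and $S^2=1$. Then every phase is realizable.
\end{Cor}

\begin{proof}
The operator $S$ exchanges $E_H$ and $E_H^{\perp}$ in each fibre. Hence $1+S$ is a $\G_0$-isomorphism from $E_H$ to the constant bundle $\ker(S-1)$.
\end{proof}

\subsection{On-site symmetries}

The converse of the last statement of Theorem \ref{thm:filled} rests on the next result. It is due to Dubail and Read \cite{DR} in class A and to Read \cite{Read} in classes AI and AII. We give their syzygy argument in a form which covers all on-site types. It uses Grothendieck's theorem \cite{BHS,Bass}: if a ring $\mathcal A$ is regular, meaning that it is Noetherian and its finitely generated modules have finite projective dimension, then $\mathcal A[z^{\pm1}]$ is regular and $K_0(\mathcal A)\to K_0(\mathcal A[z^{\pm1}])$ is an isomorphism.

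\begin{Prop}\label{prop:nogo}
If $\G$ is on-site and $H$ is a rational flat Hamiltonian, then $E_H$ is stably trivial.
\end{Prop}

\begin{proof}
Let $\mathcal A=\bigoplus_{g\in\G_0/\U(1)}\C g$ be the real algebra spanned by $\G_0$ in which $\U(1)$ is identified with the unit complex numbers. It is finite dimensional and semisimple. Its finitely generated modules are the $\G_0$-modules.

The group $\G_0$ acts on polynomial maps $\xi:\T^d\to V$ by $(g\xi)(k)=g\,\xi(g^{-1}k)$. Because $gk=\phi(g)k$, this action commutes with multiplication by each $z_j$. The polynomial maps therefore form a finitely generated module $V[z^{\pm1}]$ over the regular ring $\Lambda=\mathcal A[z_1^{\pm1},\dots,z_d^{\pm1}]$. Let $N \subseteq V[z^{\pm 1}]$ be the submodule of sections of $E_H$. Choose a resolution
\begin{equation}\label{eq:res}
0\to Q_r\to\cdots\to Q_0\to N\to0
\end{equation}
by finitely generated projective $\Lambda$-modules.

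Let $\mathcal S$ be the multiplicative set of positive even polynomials. Its elements have real Fourier coefficients and so are central in $\Lambda$. The projection $(1-H)/2$ has a denominator in $\mathcal S$. It defines an idempotent endomorphism of $\mathcal S^{-1}V[z^{\pm1}]$ with image $\mathcal S^{-1}N$. Thus $\mathcal S^{-1}N$ is projective and \eqref{eq:res} becomes split exact after inverting $\mathcal S$.

For $k\in\T^d$, let $\mathfrak m_k\subset\C[z_1^{\pm1},\dots,z_d^{\pm1}]$ be the ideal of polynomials vanishing at $k$. Elements of $\mathcal S$ are invertible modulo $\mathfrak m_k$. It follows that \eqref{eq:res} remains exact modulo $\mathfrak m_k$ and that $N/\mathfrak m_kN$ is the fibre of $E_H$ at $k$. For a finitely generated projective module $Q$, the spaces $Q/\mathfrak m_kQ$ form a $\G_0$-bundle $Q^{\mathrm{top}}$. We obtain an exact sequence of $\G_0$-bundles, whence
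\[
[E_H]=\sum_i(-1)^i[Q_i^{\mathrm{top}}]\in K^0_{\G_0}(\T^d).
\]
Since $K_0(\mathcal A)\to K_0(\Lambda)$ is surjective, each $[Q_i^{\mathrm{top}}]$ is a difference of classes of constant bundles. Hence so is $[E_H]$, and $E_H$ is stably trivial.
\end{proof}

\begin{Thm}\label{thm:onsite}
Let $\G$ be on-site. The following conditions on a flat Hamiltonian $H$ are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $H$ is realizable.
\item $E_H$ is stably trivial as a $\G_0$-bundle.
\item For some constant flat Hamiltonian $H_0$, the sum $H\oplus H_0$ is a uniform limit of rational flat Hamiltonians.
\end{enumerate}
\end{Thm}

\begin{proof}
Proposition \ref{prop:nogo} and Theorem \ref{thm:filled} show that (i) and (ii) are equivalent. Lemma \ref{lem:approx} shows that (i) implies (iii). The converse holds because sufficiently close flat Hamiltonians are homotopic.
\end{proof}

\subsection{The tenfold way}

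Write $\widetilde K^0$ for $K^0$ modulo the classes of constant bundles. Let $\varepsilon:\Ph_{\G}\to\widetilde K^0_{\G_0}(\T^d)$ send a phase to its filled bundle. By Theorem \ref{thm:onsite}, the realizable phases of an on-site type form the subgroup $\ker\varepsilon$.

Define $\alpha:K^{-1}_{\G}(\T^d)\to\Ph_{\G}$ by $\alpha[u]=[uH_0u^*]$, where $u$ is stabilized so that its module carries a constant flat Hamiltonian $H_0$. This does not depend on $H_0$. Indeed, if $H_0'$ is another choice, conjugate $H_0\oplus H_0'$ by a homotopy from $u\oplus1$ to $1\oplus u$.

\begin{Lem}\label{lem:exact}
If $c$ is non-trivial, then the following sequence is exact:
\begin{equation}\label{eq:exact}
K^{-1}_{\G}(\T^d)\xrightarrow{\alpha}\Ph_{\G}\xrightarrow{\varepsilon}\widetilde K^0_{\G_0}(\T^d)\xrightarrow{\Ind}\widetilde K^0_{\G}(\T^d).
\end{equation}
\end{Lem}

\begin{proof}
The filled bundle of $uH_0u^*$ is isomorphic to a constant bundle, so $\varepsilon\alpha=0$. Lemma \ref{lem:conj} then gives exactness at $\Ph_{\G}$. By \eqref{eq:ind}, $\Ind\circ\,\varepsilon=0$. Conversely, every class in $\widetilde K^0_{\G_0}(\T^d)$ is represented by a bundle $F$. Suppose that $\Ind F\oplus V$ is isomorphic to a constant bundle for some module $V$. The module induced from the restriction of $V$ to $\G_0$ is $V\oplus V^c$. Hence $\Ind(F\oplus V)$ is isomorphic to a constant bundle, and $H_{F\oplus V}$ defines a phase whose image under $\varepsilon$ is $[F]$.
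\end{proof}

Let $\G$ be one of the ten classes. The maps $\T^d\to\T^d$ which set one coordinate equal to zero are equivariant. They induce $d$ commuting idempotents on each term of \eqref{eq:exact}, compatibly with the maps. Each term thus splits into summands indexed by subsets $I\subseteq\{1,\dots,d\}$. The summand $I$ consists of the classes which are pulled back from $\T^I$ and vanish when any coordinate in $I$ is set to zero. We call the summand $I=\{1,\dots,d\}$ \emph{strong}. The summand $I$ is then the strong summand in dimension $|I|$. The summand of $\Ph_{\G}$ with $I=\varnothing$ is zero, and the remaining components of a phase are its strong and weak invariants.

We recall the strong summands for $d \geq 1$ from \cite{Atiyah,Kitaev}. Recall first that $KO_n$ equals $\Z,\Z_2,\Z_2,0,\Z,0,0,0$ for $n=0,\dots,7$. For the class with number $s$, the strong summand of $\Ph_{\G}$ is $KO_{s-d}$. The strong summand of complex $K^{-j}(\T^d)$ is $\Z$ if $j-d$ is even and zero otherwise. For bundles with one antiunitary symmetry covering $k\mapsto-k$, the strong summand of $K^{-j}$ is $KO_{j-d}$ if the symmetry has square $1$ and $KO_{4+j-d}$ if it has square $-1$.

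\begin{Thm}\label{thm:table}
In each of the ten classes, a phase is realizable if and only if all of its components are. The realizable subgroups of the strong summands are those listed in Theorem \ref{intro:table}.
\end{Thm}

\begin{proof}
The first statement holds because $\varepsilon$ respects the splitting. It remains to find the kernel of $\varepsilon$ on the strong summand. Put $n=s-d$.

In classes A, AI and AII, the map $c$ is trivial and $\varepsilon$ is the usual isomorphism between stable classes of projections and stable classes of bundles. Its kernel is zero.

In class AIII, Corollary \ref{cor:chiral} applies. It also applies in classes BDI and CII, with $S=TC$. All phases of these three classes are therefore realizable.

In classes D and C we have $\G_0=\U(1)$. The target of $\varepsilon$ is torsion free, so $\varepsilon$ vanishes for $n=1,2$. The strong summand of $K^{-1}_{\G}(\T^d)$ is $KO_{n-1}$ in both classes. It is zero for $n=0,4$, and then $\varepsilon$ is injective by Lemma \ref{lem:exact}.

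In classes DIII and CI, the unitary $S=iTC$ has square $1$ and anticommutes with $T$. A $\G$-bundle is therefore determined by the $+1$-eigenbundle of $S$, which is an arbitrary complex bundle. So $K^{\bullet}_{\G}$ is complex $K$-theory. Since $s$ is odd, the strong summand of \eqref{eq:exact} is
\[
\pi_n(KU)\longrightarrow KO_n\xrightarrow{\ \varepsilon\ }KO_{n+1}\longrightarrow\pi_{n+1}(KU).
\]
For $n=0$ the last group vanishes, so $\varepsilon:\Z\to\Z_2$ is surjective and has kernel $2\Z$. For $n=1$ the first group vanishes, so $\varepsilon$ is injective. For $n=2,4$ we have $KO_{n+1}=0$, so $\varepsilon=0$.
\end{proof}

\subsection{An example in dimension three}

We end with the simplest realizable strong phase in dimension greater than one.

\begin{Ex}\label{ex:3d}
Let $d=3$ and $I=\{1,2,3\}$, and let $a,b$ be given by \eqref{eq:ab}. For $v\in\R^4$ put
\[
\gamma(v)=\begin{pmatrix}v_0+iv_3&v_2+iv_1\\-v_2+iv_1&v_0-iv_3\end{pmatrix}.
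\]
Write $A=\gamma(a)$, $B=\gamma(b)$ and $f=|a|^2$. By Lemma \ref{lem:ab}(i), $AA^*=BB^*=f>0$. The polynomial matrix
\[
H=\begin{pmatrix}0&A^*B\\B^*A&0\end{pmatrix}
\]
anticommutes with $S=1\oplus(-1)$ and satisfies $H^2=f^2$. It is thus a gapped Hamiltonian of finite range in class AIII. The matrices
\[
w_{\pm}=\begin{pmatrix}A^*\\ \pm B^*\end{pmatrix}
\]
satisfy $Hw_{\pm}=\pm fw_{\pm}$ and $w_{\pm}^*w_{\pm}=2f$. The two columns of $w_-$ therefore form a basis of the filled bundle at every $k$, and those of $w_+=Sw_-$ form a basis of its complement. Their entries have degree at most one in each $z_j^{\pm1}$, so the corresponding wave functions are supported on $\{-1,0,1\}^3$.

The strong invariant of $H$ is the degree of $A^*B/f:\T^3\to\mathsf{SU}(2)$. By Lemma \ref{lem:ab}, this map is homotopic to $\gamma\circ\sigma_I$. Since $\gamma:S^3\to\mathsf{SU}(2)$ is a diffeomorphism and $\sigma_I$ collapses the complement of the top cell, the degree is $\pm1$. Powers of $A^*B/f$ realize every other winding number, again with four bands.
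\end{Ex}

\begin{Rem}
Example \ref{ex:3d} shows why the algebraic $K$-theory of $R=\C[z_1^{\pm1},\dots,z_d^{\pm1}]$ does not obstruct Wannier-type functions in class AIII. If a Hamiltonian is both flat and polynomial, then its off-diagonal block is invertible over $R$. Since $K_1(R)=\C^{\times}\times\Z^d$ \cite{BHS}, only one dimensional winding numbers are then possible, in agreement with \cite{Read}. The existence of Wannier-type functions is a weaker condition. In the example, $A$ and $B$ are invertible at every point of $\T^3$, but their common determinant $f$ is not a unit of $R$.
\end{Rem}

\end{document}
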